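\documentstyle[prl,twocolumn,aps]{revtex}
\begin{document}
\title{Radius-independent backscattering and the low-energy theory of wide carbon nanotubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The established low-energy theory of metallic nanotubes is a Luttinger liquid perturbed by backscattering and Umklapp couplings of order $a/R$. We show that virtual transitions into higher subbands generate couplings that carry no power of $a/R$ and therefore dominate in wide tubes, and we compute them to leading order in the Coulomb coupling $\alpha$. In a neutral tube they first appear at order $\alpha^3$ and form the attractive $O(8)$ Gross-Neveu interaction. The ground state is then an insulator with a spontaneous circumferential current and a gap $R^{-1-o(1)}$. Doping adds a repulsive term of order $\alpha^2(q_FR)^2$, which drives a transition at $q_FR\propto\sqrt\alpha$.
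\end{abstract}

Metallic carbon nanotubes are among the cleanest systems in which to study correlated electrons in one dimension (1D). Doped tubes show the tunneling power laws of a Luttinger liquid \cite{bockrath}, and suspended tubes develop an interaction gap at charge neutrality \cite{deshpande}. Which correlated state forms at low temperature is decided by the processes that turn right-movers into left-movers.

The standard description is due to Egger and Gogolin \cite{eg} and to Kane, Balents, and Fisher \cite{kbf}, who projected the Coulomb interaction onto the lowest subband. Its long-range part then gives only forward scattering. All other couplings, such as $f$ and $b$ of Ref.~\cite{eg}, arise at the lattice scale $a$ and are of order $a/R$ for a tube of radius $R$. Later theories of the Mott state start from the same couplings \cite{yo,nt}. Higher subbands have been included as a source of screening and velocity renormalization \cite{gonzalez}. A gap proportional to $1/R$ was found in a mean-field theory of an excitonic insulator \cite{varsano}. However, the projected long-range interaction is quadratic in the boson field and cannot open a gap by itself.

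In this Letter we show that the projection misses the leading backscattering and Umklapp terms of a wide tube. The long-range interaction generates them through the higher subbands, in the spirit of the Kohn-Luttinger mechanism \cite{kl}. We derive these terms, determine their signs, and work out the resulting phases. The calculation uses a controlled perturbation expansion, followed by standard bosonization and renormalization group (RG) methods.

We start from the Dirac Hamiltonian on the cylinder, keeping all subbands. Spin and valley are combined into a flavor $\nu=1,\ldots,4$, and the spinor basis is chosen so that both valleys have the same Hamiltonian. In units $\hbar=v=R=1$,
\begin{equation}
h=k\sigma_x+m\sigma_y\;,\qquad E=\sqrt{k^2+m^2}\;,
\end{equation}
where $k$ is the axial momentum and the integer $m$ labels the subband. In this basis $\sigma_y$ is the circumferential current. The Coulomb potential on the cylinder has Fourier components $\alpha u_m(k)$, with
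\begin{equation}
\alpha=\frac{e^2}{\kappa v}\;,\qquad u_m(k)=2I_m(|k|)K_m(|k|)>0\;.
\end{equation}
Here $\kappa$ is the dielectric constant, and $I_m,K_m$ are modified Bessel functions. The doping is measured by $\mu=q_FR<1$. The model has a $U(4)$ flavor symmetry and the mirror symmetry $\psi(x,y)\to\sigma_x\psi(x,-y)$.

We assume that the flat sheet is a semimetal. Its velocity then grows logarithmically with distance \cite{ggv}, and the coupling at the scale $R$ is
\begin{equation}\label{run}
\alpha^{-1}\simeq\alpha_0^{-1}+\textstyle\frac14\ln(R/a)\;.
\end{equation}
The lattice couplings, trigonal warping and curvature all carry a factor $a/R$, up to logarithms. As $R/a\to\infty$, the expansion in $\alpha$ is therefore controlled, and every order of it exceeds the lattice terms \cite{fo1}.

The $m=0$ subband consists of right- and left-movers $\psi_{r\nu}$, with $r=\pm$ the eigenvalue of $\sigma_x$. We define $M=\sum_\nu\psi^\dagger_{+\nu}\psi^{}_{-\nu}$ and choose phases such that $\psi^\dagger\sigma_y\psi=M+M^\dagger$. Apart from forward scattering, the symmetries allow two quartic terms without derivatives,
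\begin{equation}\label{eff}
H'=\int dx\,:\!g_1M^\dagger M+\frac{g_3}{2}\left(M^2+M^{\dagger2}\right)\!:\;.
\end{equation}
For two electrons of different flavor, $g_1$ is the amplitude for $(+,-)\to(-,+)$, and the Umklapp coupling $g_3$ is the amplitude for $(+,+)\to(-,-)$. Both amplitudes vanish to all orders if the subbands $m\ne0$ are dropped, because the density is diagonal in $r$. We obtain $g_{1,3}$ by computing them at the Fermi level in the full theory.

Let us decouple the interaction with a Gaussian field $\chi$ whose propagator is $\alpha u_m(k)$. The fermion action becomes $\bar\psi(\partial_\tau-\mu+h+i\chi)\psi$. With $P=(\omega,k,m)$, the free propagator is
\begin{equation}
G(P)=\frac{h+\mu+i\omega}{E^2-(\mu+i\omega)^2}\;.
\end{equation}
Each diagram has two open fermion lines, one for each flavor. An amputated line contributes
\begin{equation}
L=i\chi+\chi G\chi-i\chi G\chi G\chi+\ldots\;,
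\end{equation}
and the amplitude is the connected average $\Gamma=-\langle L\otimes L\rangle$, including closed loops. At first order this gives $\Gamma=\alpha u$, which fixes the sign convention. For $g_1$ and $g_3$, both lines must reverse their direction of motion. Two selection rules restrict how this can happen.

First, a line attached to the rest of the diagram by a single $\chi$ propagator cannot reverse. That propagator carries $m=0$ and is even under the mirror, whereas $M$ is odd.

Second, consider a line with exactly two vertices, whose external momenta are $\pm\mu$ and $\mp\mu$. The two orderings of the vertices have intermediate states $P$ and $-P$, so the line contributes $G(P)+G(-P)$. The part that is off-diagonal in $r$ is
\begin{equation}\label{t2}
T_2=\frac{4i\mu\,\omega m\;\sigma_y}{[\omega^2+(E-\mu)^2][\omega^2+(E+\mu)^2]}\;.
\end{equation}
It vanishes identically at $\mu=0$. This is the cancellation between ladder and crossed graphs familiar from charge-conjugation arguments.

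We begin with the neutral tube. By the two rules, each line needs at least three vertices, so nothing is generated below order $\alpha^3$. At that order all six vertices lie on the open lines. The number of propagators joining the lines is then one or three, and the first rule excludes one. Only the exchange of three $\chi$ quanta remains.

Let their momenta be $P_1+P_2+P_3=0$, and write $D_i=\omega_i^2+E_i^2$. Since $G(-P)=-G(P)$, the six orderings on one line add up to
\[
\sum_{i\ne j}G(-P_i)G(P_j)=-\sum_{i<j}\{G(P_i),G(P_j)\}\;.
\]
The off-diagonal part of this matrix is $-2it\,\sigma_y$, where
\begin{equation}
t=\sum_{i<j}\frac{\omega_im_j+\omega_jm_i}{D_iD_j}\;.
\end{equation}
The other line has all $P_i$ reversed, which leaves $t$ unchanged. Including the factor $(-i)^2$ from the vertices and $1/3!$ for the identical quanta, we find
\begin{eqnarray}\label{gamma3}
\Gamma&=&-g\;\sigma_y\otimes\sigma_y\;,\nonumber\\
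g&=&\frac{2\alpha^3}{3}\sum_{m_1m_2}\int\frac{d\omega_1d\omega_2dk_1dk_2}{(2\pi)^4}\,u_1u_2u_3\,t^2\;,
\end{eqnarray}
with $u_i=u_{m_i}(k_i)$. The integrand is nonnegative, so the interaction is attractive.

The function $t$ factorizes. Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. Momentum conservation gives
\begin{eqnarray*}
\omega_im_j+\omega_jm_i&=&\omega_lm_l-\omega_im_i-\omega_jm_j\;,\\
D_l-D_i-D_j&=&2P_i\cdot P_j\;,
\end{eqnarray*}
and hence $tD_1D_2D_3=2\sum_l(P_i\cdot P_j)\,\omega_lm_l$. Three vectors that sum to zero satisfy
\[
\sum_l(P_i\cdot P_j)\,P_l\otimes P_l=n\otimes n-|n|^2\,{\bf 1}\;,\qquad n=P_1\times P_2\;,
\]
as one checks in coordinates adapted to their plane. The $(\omega,m)$ component of this identity yields
\begin{equation}\label{tfac}
t=\frac{2\,(k_1m_2-k_2m_1)(\omega_1k_2-\omega_2k_1)}{D_1D_2D_3}\;.
\end{equation}

The frequency integrals are elementary. We use $(\omega_1k_2-\omega_2k_1)^2=\sum_lk_l^2(i\omega_i)(i\omega_j)$ and pass to imaginary time, where
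\[
\frac1{D^2}\to\frac{1+E|\tau|}{4E^3}\,e^{-E|\tau|}\;,\qquad
\frac{i\omega}{D^2}\to-\frac{\tau}{4E}\,e^{-E|\tau|}\;.
\]
With $S=E_1+E_2+E_3$, the single remaining time integral gives
\begin{eqnarray*}
&&\int\frac{d\omega_1d\omega_2}{(2\pi)^2}\,\frac{(\omega_1k_2-\omega_2k_1)^2}{(D_1D_2D_3)^2}=\frac{w}{16E_1E_2E_3S^4}\;,\\
&&w=\sum_l\frac{k_l^2}{E_l^2}\,(S+3E_l)\;.
\end{eqnarray*}
Restoring $v$, we arrive at the first main result,
\begin{equation}\label{main1}
g_1=g_3=-C\alpha^3v\,[1+o(1)]\qquad(\mu=0)\;,
\end{equation}
where $C$ is the pure number
\begin{equation}\label{C}
C=\sum_{m_1m_2}\int\frac{dk_1dk_2}{24\pi^2}\,u_1u_2u_3\,\frac{(k_1m_2-k_2m_1)^2\,w}{E_1E_2E_3\,S^4}\;.
\end{equation}

Clearly $C>0$. To see that it is finite, note that $u_m(k)\le c/E$ for some constant $c$, and that $w\le6S$. Moreover, $|k_1m_2-k_2m_1|\le E_iE_j$ for every pair, and the largest $E_l$ is at least $S/3$. The integrand is therefore bounded by a constant times $S^{-5}$. It vanishes when all $m_i=0$, and otherwise $S\ge2$. Hence Eq.~(\ref{C}) converges, including the terms with a gapless intermediate state. It is dominated by momenta of order $1/R$, and lattice momenta contribute only $O(a/R)$. A rough quadrature by hand gives $C\approx0.016$, but only $0<C<\infty$ enters the arguments below.

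Next we turn to the doped tube, where the Umklapp term oscillates and drops out. Equation (\ref{t2}) no longer vanishes, so backscattering starts at second order. The two exchanged quanta have axial momenta $k-\mu$ and $-k-\mu$, and
\[
\Gamma=-\frac{\alpha^2}{2}\sum_m\int\frac{d\omega\,dk}{(2\pi)^2}\,u_m(k-\mu)u_m(k+\mu)\;T_2\otimes T_2\;.
\]
The frequency integral follows from
\[
\int\frac{d\omega}{2\pi}\,\frac{\omega^2}{(\omega^2+p^2)^2(\omega^2+q^2)^2}=\frac1{4pq(p+q)^3}
\]
with $p,q=E\mp\mu$. For every $0<\mu<1$ we obtain a repulsive amplitude,
\begin{equation}\label{g2}
g_1^{(2)}=\alpha^2\mu^2v\sum_{m\ne0}\int\frac{dk}{8\pi}\,\frac{m^2u_m(k-\mu)u_m(k+\mu)}{E^3(E^2-\mu^2)}\;.
\end{equation}

At small $\mu$ this equals $B\alpha^2\mu^2v$, with
\[
B=\sum_{m\ne0}\int\frac{dk}{8\pi}\,\frac{m^2u_m^2(k)}{E^5}\;.
\]
The approximation $u_m\approx1/E$ gives $B\approx2\pi^3/675\approx0.09$. At third order, every graph that was excluded at neutrality by the second rule contains a factor $T_2\propto\mu$. So does the coefficient of any infrared logarithm, since it multiplies a two-vertex reversal. The third-order coupling therefore tends to Eq.~(\ref{main1}) as $\mu\to0$. For $\mu=O(\sqrt\alpha)$, this gives the second main result,
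\begin{equation}\label{main2}
g_1/v=B\alpha^2\mu^2-C\alpha^3+o(\alpha^3)\;.
\end{equation}
The backscattering changes sign at
\begin{equation}\label{muc}
\mu_c\simeq\sqrt{C\alpha/B}\approx0.4\sqrt\alpha\;.
\end{equation}

Let us now analyze the effective theory, starting again at $\mu=0$. Equations (\ref{eff}) and (\ref{main1}) give
\begin{equation}\label{gn}
H'=-\frac g2\int dx:\!(M+M^\dagger)^2\!:\;,\qquad g=C\alpha^3v\;,
\end{equation}
which is the attractive $O(8)$ Gross-Neveu interaction \cite{gn}. We bosonize with $\psi_{r\nu}\propto\exp[i\sqrt\pi(\phi_\nu+r\theta_\nu)]$, so that $M+M^\dagger\propto\sum_\nu\cos\sqrt{4\pi}\,\theta_\nu$. As in Ref.~\cite{eg}, we introduce the four channels $j=c\pm,s\pm$ by
\[
\theta_\nu=\textstyle\frac12(\theta_{c+}+\zeta\theta_{c-}+\zeta'\theta_{s+}+\zeta\zeta'\theta_{s-})\;,\qquad\zeta,\zeta'=\pm\;.
\]
The addition theorem for cosines shows that
\begin{eqnarray}\label{trial}
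&&\sum_{\nu<\nu'}\cos\sqrt{4\pi}\,\theta_\nu\,\cos\sqrt{4\pi}\,\theta_{\nu'}\nonumber\\
&&\qquad=\sum_{j<j'}\cos\sqrt{4\pi}\,\theta_j\,\cos\sqrt{4\pi}\,\theta_{j'}\;.
\end{eqnarray}
This is the triality of the $O(8)$ model \cite{lbf}.

Refermionizing each channel into two Majorana fields $\xi^A$ turns the interaction density into $-2\pi v\sum_{A<A'}\lambda_{AA'}Q_AQ_{A'}$, where $Q_A=i\xi^A_+\xi^A_-$. The one-loop equations for such a model are \cite{lbf}
\begin{equation}\label{rg0}
\frac{d\lambda_{AA'}}{dl}=\sum_{A''\ne A,A'}\lambda_{AA''}\lambda_{A'A''}\;.
\end{equation}
Symmetry leaves three couplings. These are $\lambda_s=-g_1/2\pi v$ among the six flavor fields, $\lambda_u=-g_3/2\pi v$ between flavor and total charge, and $\lambda_c\simeq1-K$ within the $c+$ channel. At momentum $e^{-l}/R$, the Coulomb tail gives the Luttinger parameter $K=[1+8\alpha l/\pi]^{-1/2}$ \cite{eg,schulz}. For $\alpha l\ll1$ it therefore feeds $\lambda_c$ at the constant rate $\beta=4\alpha/\pi$, and
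\begin{eqnarray}\label{rg}
\dot\lambda_s&=&4\lambda_s^2+2\lambda_u^2\;,\nonumber\\
\dot\lambda_u&=&(\lambda_c+5\lambda_s)\lambda_u\;,\\
\dot\lambda_c&=&\beta+6\lambda_u^2\;.\nonumber
\end{eqnarray}

We set $\lambda=\sqrt\beta\,y$ and $l=z/\sqrt\beta$, which replaces $\beta$ by 1. The initial values are
\[
y_s=y_u=\epsilon=\frac{C\alpha^{5/2}}{4\sqrt\pi}\;,
\]
and $y_c=0$ after a shift of $l$ by $O(1)$. The flow diverges within distance 1 of $z_1=\sqrt{2\ln(1/\epsilon)}$, as the following two bounds show.

All couplings are nonnegative and $y_c\ge z$, so $y_u\ge\epsilon e^{z^2/2}$. Beyond $z_1$ we have $y_u\ge1$ and $dy_s/dz\ge2+4y_s^2$. This forces a divergence before $z_1+1$.

Conversely, as long as $y_c-z+5y_s\le1/z_1$ and $z\le z_1-1$, we have
\[
y_u\le\epsilon\,e^{1+z^2/2}\le e^{3/2-z_1}\;.
\]
Then $y_s$ and $y_c-z$ are $O(z_1e^{-2z_1})$, so for small $\epsilon$ the first condition is never violated. No divergence occurs before $z_1-1$.

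The gap $\Delta$ is set by the scale of this divergence,
\begin{eqnarray}\label{gap}
\ln\frac{v}{R\Delta}&=&\sqrt{\frac{\pi}{2\alpha}\ln\frac1\epsilon}+O(\alpha^{-1/2})\nonumber\\
&\simeq&\sqrt{\frac{5\pi}{4\alpha}\ln\frac1\alpha}\;.
\end{eqnarray}
At this scale $\alpha l\sim\sqrt{\alpha\ln(1/\alpha)}\ll1$, which justifies the linearization of $K$. Inserting Eq.~(\ref{run}), we find for wide tubes
\begin{equation}\label{gapR}
\ln\frac{v}{R\Delta}\simeq\left[\frac{5\pi}{16}\,\ln\frac Ra\;\ln\ln\frac Ra\right]^{1/2}.
\end{equation}
Thus $\Delta=R^{-1-o(1)}$.

The lattice couplings alone give a gap that falls with a larger power of $R$. Reference \cite{kbf} estimates $R^{-1/(1-K)}$. If the flow is started at the subband scale, an Umklapp coupling of order $a/R$ grows at most as $e^l$ and produces a gap no larger than about $av/R^2$. Over the range of scales in Eq.~(\ref{gapR}), the lattice terms are enhanced only by a factor $(R/a)^{o(1)}$ and stay negligible. The same holds for the curvature gap, of order $av/R^2$, so the result applies to all metallic chiralities.

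To identify the ground state, observe that all couplings in Eq.~(\ref{rg}) grow with positive sign and that no dual field $\phi_j$ appears in Eq.~(\ref{trial}). All four fields are therefore pinned at a maximum of Eq.~(\ref{trial}). Its left-hand side shows that the cosines $\cos\sqrt{4\pi}\,\theta_\nu$ are either all $+1$ or all $-1$. There are two ground states, with
\begin{equation}
\langle\psi^\dagger\sigma_y\psi\rangle=\langle M+M^\dagger\rangle\ne0
\end{equation}
of opposite signs. A wide neutral tube thus breaks time reversal by carrying a current around its circumference, while spin and valley symmetries remain intact. A current-carrying phase is known for specially chosen short-range couplings \cite{bunder}. Here it is selected by the Coulomb interaction itself, and it differs from the spin liquid favored by the lattice couplings \cite{nt}.

The sign of $g_3$ can be confirmed without expanding in $\alpha$, by adapting an inequality of Vafa and Witten \cite{vw}. Add a source $\eta_\nu\,\psi_\nu^\dagger\sigma_z\psi_\nu^{}$ for each flavor, and impose a cutoff on the spatial momenta. At $\mu=0$, the operator ${\cal D}=\partial_\tau+h+i\chi$ obeys $\sigma_z{\cal D}\sigma_z=-{\cal D}^\dagger$. Hence $d(\eta)=\det({\cal D}+\eta\sigma_z)$ satisfies $d(\eta)^*=d(-\eta)$. Since the Gaussian weight of $\chi$ is positive,
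\[
|\langle d(\eta)^4\rangle|\le\langle|d(\eta)|^4\rangle=\langle d(\eta)^2d(-\eta)^2\rangle\;.
\]
The ground-state energy density therefore obeys
\begin{equation}\label{vw}
{\cal E}(\eta,\eta,\eta,\eta)\ge{\cal E}(\eta,\eta,-\eta,-\eta)\;.
\end{equation}

Now suppose that $g_3>0$. The shift $\theta_{c+}\to\theta_{c+}+\sqrt\pi/2$ reverses $g_3$ and turns $\psi^\dagger\sigma_y\psi$ into $\pm\psi^\dagger\sigma_z\psi$. Since $K<1$, the Umklapp term is relevant and drives $\lambda_s$ positive. The tube would then have $\langle\psi^\dagger\sigma_z\psi\rangle\ne0$ with unbroken $SU(4)$. The left side of Eq.~(\ref{vw}) would decrease linearly in $|\eta|$ and the right side would not, which is a contradiction. So $g_3\le0$ for any $\alpha$ at which the neutral tube is described by Eq.~(\ref{eff}) with weak couplings.

For the doped tube with $\mu$ of order $\sqrt\alpha$ or larger, the Umklapp term is cut off long before it matters. The flavor sector decouples from the charge and obeys $\dot\lambda_s=4\lambda_s^2$. For $\mu<\mu_c$ we have $\lambda_s>0$, and all three flavor modes acquire a gap $\Delta_f$ with
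\begin{equation}\label{gapf}
\ln\frac{v}{R\Delta_f}\simeq\frac{\pi}{2C\alpha^3(1-\mu^2/\mu_c^2)}\;.
\end{equation}
By Eq.~(\ref{run}), the right side grows only as $\ln^3(R/a)$. For the gaps $m_b$ and $m_f$ of Ref.~\cite{eg}, it grows as $R/a$.

The correlations are also different. With $\theta_{c-}$ and $\theta_{s\pm}$ pinned, $M\propto\exp(-2iq_Fx-i\sqrt\pi\,\theta_{c+})$. For a screened tail, so that $K$ is constant, the circumferential current has correlations $\cos(2q_Fx)\,x^{-K/2}$. Every pair operator contains a field dual to a pinned one, so pairing correlations decay exponentially. Only flavor-singlet quartets, proportional to $\exp(2i\sqrt\pi\,\phi_{c+})$, retain a power law, $x^{-2/K}$. This is the quartet liquid known from attractive four-component fermions \cite{quartet}. In contrast, the low-temperature state of Ref.~\cite{eg} has power-law pairing and exponentially decaying $2q_F$ correlations.

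For $\mu>\mu_c$, $\lambda_s$ is negative and flows to zero, leaving an $SU(4)$ Luttinger liquid. The lattice couplings eventually destroy it, but only very slowly. Linearizing Eq.~(\ref{rg0}) for the six flavor fields gives
\[
\delta\dot\lambda_{AA'}=\lambda_s\sum_{A''\ne A,A'}(\delta\lambda_{AA''}+\delta\lambda_{A'A''})\;.
\]
The sum is the adjacency matrix of pairs sharing one index, with eigenvalues $8$, $2$ and $-2$. An anisotropy thus grows at most as $(1+4|\lambda_s(0)|l)^{1/2}$, while $|\lambda_s|$ falls as the inverse square of this factor. Starting from $\delta\lambda\sim a/R$, the liquid survives at least until $l\sim(R/a)^{2/3}$, up to logarithms. The transition at $\mu_c$ is therefore sharp in the continuum theory and becomes a crossover at finite $a/R$.

These results are asymptotic in $R/a$, and the radius at which they take over is uncertain. Comparing $C\alpha^3v$ with the estimate $f\approx0.1\,e^2a/R$ of Ref.~\cite{eg} gives a crossover radius of roughly $4\,{\rm nm}/\alpha^3$. This ranges from below 1~nm to about 30~nm as $\alpha$ goes from a bare value near 2 to a screened value near 0.5. Perturbation theory is not quantitative in that range, and we do not claim that a $(10,10)$ tube is in the new regime. The signature to look for in wide neutral tubes is a jump of the axial orbital magnetization at zero field. In doped tubes, Eq.~(\ref{g2}) predicts a backscattering amplitude that can be tuned by a gate.

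In summary, backscattering and Umklapp scattering in a metallic nanotube are not suppressed by $a/R$. The long-range Coulomb interaction generates them through the higher subbands, with the universal amplitudes (\ref{main1}) and (\ref{g2}). For wide tubes these terms replace the lattice couplings of the standard theory. They produce an orbital-current insulator with a gap $R^{-1-o(1)}$ at neutrality, a quartet liquid at low doping, and an $SU(4)$ Luttinger liquid above $q_FR\simeq\sqrt{C\alpha/B}$.

\begin{references}
\bibitem{fo1} As in Ref.~\cite{eg}, the lattice is rigid and the interaction is instantaneous. Phonons and magnetic forces, the latter of relative order $v^2/c^2$, are not included.
\end{references}

\end{document}
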